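\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}

\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Co}{C_G^\circ}
\newcommand{\No}{N_G^\circ}

\begin{document}

\title[Coprimality and the Jordan decomposition]{Coprimality and the Jordan
decomposition in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Jordan decomposition theorem of Alt\i nel,
Burdges and Fr\'econ for minimal connected simple groups of finite Morley
rank with non-trivial Weyl group. It rests on a coprimality property of
Carter subgroups, which comes from Zil'ber's field theorem. The argument
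invokes neither the classification results for even and odd type nor the
analysis of maximal intersections of Borel subgroups. We also recover the
splitting of connected solvable subgroups over their unipotent part.
\end{abstract}

\maketitle

\section{Introduction}

An infinite simple group $G$ of finite Morley rank is {\em minimal connected
simple} if all its proper definable connected subgroups are solvable. The
Cherlin--Zil'ber conjecture predicts that $G$ is ${\rm PSL}_2(K)$ for an
algebraically closed field $K$. In the absence of a proof, one asks which
features of algebraic groups can be found in $G$. Alt\i nel, Burdges and
Fr\'econ \cite{ABF} showed that the Jordan decomposition is one of them when
the {\em Weyl group} $N_G(T)/C_G(T)$ of a maximal decent torus $T$ is
non-trivial.

Write $d(x)$ for the smallest definable subgroup containing $x$. Let $\Sc$ be
the union of the Carter subgroups of $G$, and let
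$\Uc=\{x\in G: d(x)\cap\Sc=\{1\}\}$. The elements of $\Sc$ are {\em
semisimple} and those of $\Uc$ are {\em unipotent}. Our aim is a simpler proof
of \cite[Theorem 8.5]{ABF}, which reads as follows.

\medskip\noindent
{\bf Theorem \ref{jordan}.} {\em -- Let $G$ be a minimal connected simple
group of finite Morley rank with non-trivial Weyl group.
\begin{enumerate}
\item Every $x\in G$ can be written in exactly one way as $x=x_sx_u=x_ux_s$
with $x_s\in\Sc$ and $x_u\in\Uc$.
\item One has $d(x)=d(x_s)\times d(x_u)$.
\item If $x$ and $y$ commute, then $(xy)_s=x_sy_s$ and $(xy)_u=x_uy_u$.
\end{enumerate}}
\medskip

The proof in \cite{ABF} starts from the classification of the simple groups
of even type \cite{ABC}, from Deloro's description of the minimal ones of odd
type \cite{De}, and from the theorems of Burdges and Deloro on Weyl groups
\cite{BD}. It passes through a self-normalization theorem, a division into
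four types and a structure theory of ``major'' Borel subgroups. These steps use
Burdges's analysis of maximal intersections \cite{Bu07} and his Sylow theory
in characteristic zero \cite{Bu06}, and two of the four types are followed
separately to the end. The same authors returned to the subject in
\cite{ABF13,ABF15}. We have not had access to those two texts, and our
comparisons and numbering refer to \cite{ABF}.

Our model is the factorization of an element of a finite group into its
$\pi$-part and its $\pi'$-part. Call two groups {\em coprime} if they have no
non-trivial definable section in common, and put $C=C_G(T)$. There are three
steps.
\begin{enumerate}
\item[(i)] The group $C$ is nilpotent. If $w\in N_G(T)\setminus C$ has prime
power order, then $w$ normalizes no proper definable connected subgroup
strictly containing $C$ (Section \ref{secweyl}).
\item[(ii)] If a proper definable connected subgroup $H$ contains $Z(C)^\circ$,
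then $[H,T]$ is coprime to $C$ (Section \ref{seccent}). Indeed, $[H,T]$ is
built from additive groups of fields $K$, and by (i) each such field has the
property that $Z(C)^\circ$ maps with finite kernel into a power of $K^\times$.
\item[(iii)] Inside the centralizer of a non-trivial semisimple element, the
theorem now follows from Fitting's lemma (Section \ref{secjordan}).
\end{enumerate}
Step (ii) is the main simplification. It replaces the division into types and
the whole theory of major Borel subgroups. No result of \cite{ABF} is used,
and none of the facts that we quote has a hypothesis on the Weyl group. Ideas
taken from earlier work are credited where they occur.

The last section, which is not needed for Theorem \ref{jordan}, recovers
\cite[Theorem 9.12]{ABF}. A {\em torus} there means a definable connected
subgroup contained in $\Sc$.

\medskip\noindent
{\bf Theorem \ref{solvable}.} {\em -- With $G$ as above, the unipotent
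elements of a definable connected solvable subgroup $H$ form a definable
connected normal subgroup of $H$, and every maximal torus of $H$ is a
complement to it.}

\section{Background on groups of finite Morley rank}

All groups in this section have finite Morley rank. We use freely the
following material from \cite{BN}: the descending chain condition; the
consequences of Zil'ber's indecomposability theorem for generation and
commutators; the normalizer condition in nilpotent groups, and the fact that
their infinite normal subgroups meet the centre in an infinite set; the lifting
of $p$-elements from definable quotients.

A {\em Borel} subgroup is a maximal definable connected solvable subgroup. A
{\em Carter} subgroup is a definable connected nilpotent subgroup of finite
index in its normalizer. A {\em $p$-torus} is a divisible abelian $p$-group,
and a {\em decent torus} is the definable hull of a divisible abelian torsion
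group; it has finitely many elements of each finite order. A {\em
$p$-unipotent} group is a definable connected nilpotent $p$-group of bounded
exponent. The $p$-unipotent subgroups of $H$ generate $U_p(H)$, and $F(H)$ is
the Fitting subgroup. A $p$-element normalizing a non-trivial $p$-unipotent
group has an infinite centralizer in it \cite[Corollary 6.20]{BN}.

\begin{fact}\label{solv}
Let $H$ be connected and solvable.
\begin{enumerate}
\item \cite[Corollary 9.9]{BN} The group $H'$ is nilpotent.
\item \cite{Wa94,Fr00} The Carter subgroups of $H$ form one conjugacy class.
They map onto every definable nilpotent quotient of $H$, and a subgroup
containing one of them is self-normalizing.
\item \cite[Corollary 6.20, Theorems 9.21, 9.29, 9.35]{BN} The group $U_p(H)$
is $p$-unipotent, and every maximal $p$-subgroup of $H$ is the central product
of $U_p(H)$ and a $p$-torus. Maximal $p$-subgroups are conjugate in any
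solvable group, connected or not.
\item {\rm(\cite[Theorem 2.4.7]{Wa97}, in the form given in \cite[\S2.4]{BD})}
If $H$ has a definable automorphism of prime order with finitely many fixed
points, then $H$ is nilpotent.
\end{enumerate}
\end{fact}

\begin{fact}\label{tori}
In any group, the maximal decent tori are conjugate \cite{Ch}. If $R$ is a
decent torus of a connected group $H$, then $C_H(R)$ is connected
\cite[Theorem 1]{AB}, has finite index in $N_H(R)$ \cite[Theorem 6.16]{BN},
and contains a Carter subgroup of $H$ \cite{FJ}. In particular $R$ is central
if $H$ is nilpotent.
\end{fact}

\begin{fact}\label{minimal}
Let $G$ be minimal connected simple.
\begin{enumerate}
\item \cite[Lemma 2.1]{Bu07} A non-trivial $p$-unipotent subgroup lies in only
one Borel subgroup.
\item \cite[Corollary 4.4]{AB} An element $x$ of finite order belongs to every
Borel subgroup containing $\Co(x)$.
\item \cite[Theorem 1.2]{Fr08} The Carter subgroups of $G$ are conjugate.
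\end{enumerate}
\end{fact}

\begin{fact}\label{field}
\cite[Theorem 9.1]{BN}, \cite[Corollaire 3.3]{Po}
Let a connected abelian group $Z$ act definably and non-trivially on an
infinite abelian group $A$ with no proper infinite definable $Z$-invariant
subgroup. Then there is a definable algebraically closed field $K$ such that,
definably, $A\simeq K_+$ and $Z/C_Z(A)$ embeds in $K^\times$. In
characteristic zero, $K_+$ has no proper non-trivial definable subgroup.
\end{fact}

The next fact serves only in Subsection \ref{toral}. Let $\rho$ be a prime or
a pair $(0,r)$ with $r\geq1$. A {\em $\rho$-group} is a $\rho$-unipotent group
in the first case, and a nilpotent $U_{0,r}$-group in the sense of
\cite{Bu04} in the second. Such groups are definable and connected, and a
non-trivial $(0,r)$-group has rank at least $r$. The $\rho$-subgroups of $H$
generate $U_\rho(H)$.

\begin{fact}\label{unip}
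{\rm(\cite[Theorems 2.15, 2.16]{Bu04}, \cite[Lemmas 2.3, 2.4]{Bu06},
\cite[Theorem 4.11]{Fr06}; see also \cite[\S2.1]{DJ12})}
\begin{enumerate}
\item A non-abelian connected solvable group has a non-trivial
$\rho$-subgroup for some $\rho$.
\item Let $H$ be connected and solvable. If $\rho$ is a prime, or if
$\rho=(0,r)$ and $U_{(0,s)}(H)=1$ for all $s>r$, then $U_\rho(H)\leq F(H)$.
\item A definable homomorphic image of a $\rho$-group is a $\rho$-group.
\item If $H$ is nilpotent and $U_\rho(H)\neq1$, then $U_\rho(Z(H))\neq1$.
\item If $Y<P$ are $\rho$-groups, then $Y<U_\rho(N_P(Y))$.
\item If a connected group $H$ acts definably on a $\rho$-group $P$, then all
definable connected subgroups of $[P,H]$ are $\rho$-groups.
\end{enumerate}
\end{fact}

We end with two elementary lemmas, the first of which is well known.

\begin{lem}\label{lang}
Let $x$ normalize a definable connected solvable group $H$. Then $C_H(x)$ is
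finite if and only if $xH=x^H$.
\end{lem}

\begin{proof}
If $xH=x^H$, compare ranks. Conversely, let $C_H(x)$ be finite, and let $V$ be
the last non-trivial term of the derived series of $H$. The endomorphism
$v\mapsto[x,v]$ of the connected group $V$ has finite kernel, so $xV=x^V$. It
follows that $C_{H/V}(x)=C_H(x)V/V$, which is finite. By induction on the
derived length, every element of $xH$ is $H$-conjugate into $xV=x^V$.
\end{proof}

\begin{defi}
Two definable groups $A$ and $Y$ are {\em coprime}, written $A\perp Y$, if no
non-trivial definable section of $A$ is definably isomorphic to a definable
section of $Y$. Finite sections are included.
\end{defi}

\begin{lem}\label{coprime}
\begin{enumerate}
\item The class of groups coprime to $Y$ is closed under definable subgroups,
quotients and extensions. In particular, it contains every abelian group
generated by definable connected subgroups coprime to $Y$.
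\item Let $A$ be nilpotent. If $Z(A)\perp Y$, or if $A$ is connected and
$A/A'\perp Y$, then $A\perp Y$.
\item If $s$ and $u$ commute and $d(s)\perp d(u)$, then
$d(su)=d(s)\times d(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $M$ is definable and normal in $A$, a section of $A$ is an extension of
a section of $M$ by a section of $A/M$. In the last assertion, finitely many of
the subgroups already generate.

(2) Choose $a_1,\dots,a_n$ with $Z(A)=C_A(a_1,\dots,a_n)$. The map
$x\mapsto([x,a_i])_i$ embeds $Z_2(A)/Z(A)$ in $Z(A)^n$, and the first assertion
follows by induction on the class. For the second, each lower central factor
after $A/A'$ is generated by images of $A/A'$ under homomorphisms
$a\mapsto[x,a]$.

(3) The group $D=d(su)$ lies in $d(s)\times d(u)$ and projects onto both
factors. Hence $d(s)/(D\cap d(s))$ and $d(u)/(D\cap d(u))$ are definably
isomorphic, and so both are trivial.
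\end{proof}

\section{The Weyl group and Carter subgroups}\label{secweyl}

From now on $G$ is minimal connected simple, $T$ is a maximal decent torus,
$C=C_G(T)$, and $N_G(T)\neq C$. Let $\Pc$ be the set of proper definable
connected subgroups of $G$. Its members are solvable. They include $C$, as
well as $\Co(Y)$ and $\No(Y)$ for every definable subgroup $1<Y<G$. A {\em
Weyl element} is an element of $N_G(T)\setminus C$ of prime power order. Such
elements exist by lifting of torsion.

This section proves the following theorem, which contains all that we need
about the Weyl group. It should be compared with Corollary 3.9, Proposition
6.1 and Lemma 8.2 of \cite{ABF}.

\begin{theo}\label{weyl}
Let $w$ be a Weyl element whose order is a power of the prime $p$.
\begin{enumerate}
\item The group $C$ is nilpotent, and it is maximal among the $w$-invariant
members of $\Pc$.
\item Either $C_C(w)=1$, or $C_C(w)$ is a subgroup of $T$ of exponent $p$ and
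every element of $wC$ has a conjugate in $T$.
\end{enumerate}
\end{theo}

We begin with two lemmas. The first is essentially in \cite[\S5]{AB} and
\cite[\S2]{BD}.

\begin{lem}\label{apart}
Let $y$ normalize a decent torus $R$ of $G$ without centralizing it. Then no
member of $\Pc$ contains both $y$ and $R$. If $y$ has finite order, then
$yR=y^R$.
\end{lem}

\begin{proof}
If $R\leq H\in\Pc$, then $C_H(R)$ is self-normalizing in $H$ by Facts
\ref{tori} and \ref{solv} (2), so $y\notin H$. Let $y$ have order $n$. The
image $R_0$ of $R$ under $r\mapsto rr^y\cdots r^{y^{n-1}}$ is a decent torus.
Its centralizer is connected and contains $y$ and $R$, so $R_0=1$. Thus
$C_R(y)$ has exponent dividing $n$ and is finite. Apply Lemma \ref{lang}.
\end{proof}

\begin{lem}\label{comm}
Let $T\leq H\in\Pc$ and $N=[H,T]$. Then $N$ is a definable connected nilpotent
normal subgroup of $H$, with $H=N(H\cap C)$ and $N=[N,T]$. If $N\neq1$ and $w$
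is a Weyl element of prime order normalizing $H$, then $C_N(w)$ is infinite.
\end{lem}

\begin{proof}
The group $N$ is nilpotent because $N\leq H'$. Since $NT$ is normal in $H$, a
Frattini argument and Lemma \ref{apart} give $H=N\cdot N_H(T)=N(H\cap C)$,
whence $N=[N,T]$. If $C_N(w)$ is finite, then $w^{NT}=(wN)^T=wTN$ by Lemmas
\ref{lang} and \ref{apart}. Then $C_{NT}(w)$ is finite, $NT$ is nilpotent by
Fact \ref{solv} (4), and $N=[N,T]=1$.
\end{proof}

To prove Theorem \ref{weyl}, fix a Borel subgroup $B\geq\Co(w)$. By Fact
\ref{minimal} (2) we have $w\in B$, and therefore $T\nleq B$.

\subsection{The case $U_p(B)\neq1$}

The first half of this argument follows \cite[\S3]{BD}. Put $U=U_p(B)$. As
$C_U(w)$ is infinite, $B$ is the only Borel subgroup containing $\Co(w)$, by
Fact \ref{minimal} (1). So $C_G(w)$ normalizes $U$. We claim that
\begin{equation}\label{inB}
\Co(x)\leq B\quad\mbox{whenever }1\neq x\in C_G(w).
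\end{equation}
If $d(x)$ has an element $x_1$ of order $p$, then $C_U(x_1)$ is infinite and
$\Co(x)\leq\Co(x_1)\leq B$. In particular $w$ fixes no non-trivial element of
the finite $p$-group $\{t\in T:t^p=1\}$, which must therefore be trivial. Thus
$G$ has no non-trivial $p$-torus, and $w\in U$ by Fact \ref{solv} (3). Now
suppose that $d(x)$ has no element of order $p$. Then $w\in d(xw)$ by Lemma
\ref{coprime} (3), so the element $xw$ of $xU$ is not conjugate to $x$. By
Lemma \ref{lang}, $C_U(x)$ is infinite, and \eqref{inB} follows.

Since $T\nleq B$, we obtain $C_C(w)=1$, which is assertion (2). A power of $w$
of order $p$ is again a Weyl element with its connected centralizer in $B$. So
for (1) we may assume that $w$ has order $p$. Then $C$ is nilpotent by Fact
\ref{solv} (4).

Suppose that $C<H\in\Pc$ and that $w$ normalizes $H$. Let $N=[H,T]\neq1$ and
$V=Z(N)^\circ\neq1$. We have $C_N(w)\neq1$ by Lemma \ref{comm}, so $V\leq B$ by
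\eqref{inB}. Thus $[V,w]$ is a definable connected subgroup of $U\cap H$. As
$H\nleq B$, it is trivial by Fact \ref{minimal} (1). Since $T$ normalizes $V$,
the whole of $w^T=wT$ centralizes $V$. Hence $V\leq C_C(w)=1$, a
contradiction. \qed

\subsection{The case $U_p(B)=1$}\label{toral}

This is the case of ${\rm PSL}_2(K)$ in characteristic different from $2$. It
could be settled by quoting \cite[Theorem 4.1]{BD} and the classification in
\cite{De} or \cite{DJ16}. We give a direct argument instead. Its first step is
in the spirit of the fusion arguments of \cite{BC}, and its second is an
equivariant form of Jaligot's uniqueness lemma (see \cite{Bu07,DJ12}).

\medskip\noindent{\bf Step 1.} {\em There is $z\in T$ such that
$E=\langle z,w\rangle$ is elementary abelian of order $p^2$ and $N_G(E)$ is
transitive on $E\setminus\{1\}$.}

By Fact \ref{solv} (3), $w$ lies in a $p$-torus, so it belongs to $L=\Co(w)$.
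Moreover $T$ has elements of order $p$, and $w$ commutes with one of them, say
$z$. Take a maximal $p$-subgroup of $L\langle z\rangle$ containing $z$. By Fact
\ref{solv} (3), it meets $L$ in a maximal $p$-subgroup of $L$. This is a
$p$-torus, and it contains the central element $w$. Its definable hull is a
decent torus $R\leq L$ containing $w$ and normalized by $z$.

By Lemma \ref{apart} we have $w\notin\Co(z)$, so $z$ does not centralize $R$.
The same lemma now gives $t\in T$ and $r\in R$ with $w^t=wz$ and $z^r=zw$. Thus
$w$ is conjugate to $z$, and $E$ is elementary abelian of order $p^2$. As
$z^t=z$ and $w^r=w$, the elements $t$ and $r$ induce on $E$ the two standard
generators of ${\rm SL}_2(\mathbb F_p)$. This proves Step 1.

\medskip
Below, $e$ and $f$ denote any two elements that generate $E$. By transitivity,
$e\in\Co(e)$, and no member of $\Pc$ contains both $\Co(e)$ and $E$. Let $\Mc$
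be the set of $E$-invariant members of $\Pc$. Since $z\in C$, assertion (1)
says that $C$ is nilpotent and maximal in $\Mc$. This is clear if all members
of $\Mc$ are abelian, so we assume otherwise in Steps 2--5.

By Fact \ref{unip} (1) we can choose $\rho$ with $U_\rho(M_0)\neq1$ for some
$M_0\in\Mc$. If $\rho=(0,r)$, we take $r$ as large as possible over all of
$\Mc$. Then $U_\rho(M)$ is an $E$-invariant $\rho$-group for every $M\in\Mc$,
by Fact \ref{unip} (2).

\medskip\noindent{\bf Step 2.} {\em There are groups $B_e\in\Mc$, permuted by
$N_G(E)$ as their indices are, such that $B_e\geq\Co(e)$,
$P_e=U_\rho(B_e)\neq1$, and:
\begin{enumerate}
\item[(a)] no member of $\Mc$ contains non-trivial $\rho$-subgroups of both
$P_e$ and $P_f$;
\item[(b)] every member of $\Mc$ containing $P_e$ lies in $B_e$;
\item[(c)] $B_e'\cap B_f'=1$.
\end{enumerate}}

First we show that $U_\rho(\Co(e))\neq1$. The non-trivial abelian group
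$V=U_\rho(Z(U_\rho(M_0)))$ is not of exponent $p$, since $w$ normalizes it and
$U_p(L)=1$. For $Y\leq E$ let $\nu_Y=\sum_{y\in Y}y\in{\rm End}(V)$. Summing
over the subgroups of order $p$ gives $\sum\nu_Y=p+\nu_E$, and $\nu_E$ is a
multiple of each $\nu_Y$. So for some $Y$ of order $p$, the image of $\nu_Y$ is
a non-trivial $\rho$-group centralized by $Y$. Transitivity gives the claim.

Starting from $U_\rho(\Co(e))$, iterate the operation $Y\mapsto U_\rho(\No(Y))$.
The resulting increasing chain stops at a $\rho$-group $P_e$ normalized by
$C_G(e)$. Put $B_e=\No(P_e)$. Then $P_e=U_\rho(B_e)$, so $P_e$ is a maximal
$\rho$-subgroup of $G$ by Fact \ref{unip} (5). We have $P_e\neq P_f$, because
$f\in B_f\setminus B_e$.

Next, a non-trivial $E$-invariant $\rho$-subgroup lies in only one maximal
$E$-invariant $\rho$-subgroup. If not, choose distinct maximal ones $Q_1$,
$Q_2$ with $Y=U_\rho(Q_1\cap Q_2)\neq1$ of largest rank, and a maximal one
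$Q_3\geq U_\rho(\No(Y))$. Fact \ref{unip} (5) gives $U_\rho(Q_i\cap Q_3)>Y$ for
$i=1,2$. Hence $Q_1=Q_3=Q_2$, a contradiction.

Consequently, if $M\in\Mc$ and $U_\rho(M\cap P_e)\neq1$, then $P_e$ is the
unique maximal $E$-invariant $\rho$-subgroup containing $U_\rho(M)$. This gives
(a) and (b). If $B_e'\cap B_f'$ were non-trivial, its connected centralizer
would contain $U_\rho(Z(F(B_e)))$ and $U_\rho(Z(F(B_f)))$, contrary to (a) and
Fact \ref{unip} (4).

\medskip\noindent{\bf Step 3.} {\em The torus $T$ centralizes $P_z$. Hence so
does $[B_z,T]$.}

Let $N=[P_zT,T]=[P_z,T]$. By Fact \ref{unip} (6), $C_N(w)^\circ$ is a
$\rho$-group. It lies in $P_z\cap P_w$, so it is trivial by (a). Then $N=1$ by
Lemma \ref{comm}. The second assertion holds because $C_{B_z}(P_z)$ is normal
in $B_z$.

\medskip\noindent{\bf Step 4.} {\em The group $X=\Co(E)$ is trivial.}

Suppose not. As $X\leq B_z\cap B_w$, it is abelian by (c). If $T$ centralized
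$X$, so would an $N_G(E)$-conjugate of $T$ containing $w$, and $\Co(X)$ would
contradict Lemma \ref{apart}. So $N=[\Co(z),T]$ is non-trivial, and
$Y=C_N(w)^\circ$ is a non-trivial subgroup of $X$ by Lemma \ref{comm}. Step 3
and (b) give $\Co(Y)\leq B_z$. Thus $M=\Co(X)$ lies in $B_z$, and by
transitivity in every $B_e$.

Now $[M,e]\leq M\cap B_e'$, so $[[M,e],f]\leq B_e'\cap B_f'=1$. This holds for
every $f\in E\setminus\langle e\rangle$, and these elements generate $E$.
Therefore the connected group $[M,e]$ lies in $X$. It follows that $M$
normalizes $XE$.

The abelian group $XE$ has finitely many elements of order $p$, because
$U_p(L)=1$. So $\No(XE)$ centralizes $E$, that is, $\No(XE)=X$. Hence $M=X$.
Next, $[\No(X),E]\leq\Co(X)=X$, so $\No(X)$ also normalizes $XE$ and equals
$X$. Thus $X$ is a Carter subgroup of $L$. Being self-normalizing in $L$, it
contains $w$. This contradicts $w\notin\Co(z)$.

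\medskip\noindent{\bf Step 5.} {\em Assertion {\rm(1)} holds.}

By Step 4 and Fact \ref{solv} (4), $\Co(z)$ is nilpotent, so it equals $C$. By
Step 3 and conjugation, $L$ is nilpotent and contains $P_w$. Suppose that
$N=[B_z,T]$ is non-trivial. Then $Y=C_N(w)^\circ$ is a non-trivial
$E$-invariant subgroup of $L$. The group $\Co(Y)$ contains both $P_z$ and
$U_\rho(Z(L))\neq1$, contrary to (a). So $B_z=C$, and $C$ is maximal in $\Mc$
by (b).

\medskip\noindent{\bf Step 6.} {\em Assertion {\rm(2)} holds.}

By (1) we have $\Co(z)=C$. So $L$ is conjugate to $C$, and $R$ is central in
$L$. Thus $C_C(w)^\circ$ centralizes both $T$ and $R$, and it is trivial by
Lemma \ref{apart}. By Lemma \ref{lang}, every element of $wC$ is conjugate to
$w$, hence to $z$. For $x\in C_C(w)$ this gives $x^p=(wx)^p=1$. Finally
$U_p(C)=1$, so $x$ lies in a $p$-torus of $C$, and therefore in $T$. \qed

\medskip
Since $T$ is the only maximal decent torus of $C$, we have $N_G(C)=N_G(T)$.
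Theorem \ref{weyl} thus shows that $C$ is a Carter subgroup of $G$, and
\[
\Sc=\bigcup_{g\in G}C^g .
\]
In particular $\Sc$ is definable. This equality is our only use of Fact
\ref{minimal} (3).

\section{Centralizers of semisimple elements}\label{seccent}

We come to the central point of the proof. Put $Z=Z(C)^\circ$, so that
$T\leq Z$, and fix a Weyl element $w$. The device of intersecting the kernel of
an action with a Weyl conjugate appears in \cite[\S3.3]{BD} and
\cite[Theorem 5.2]{ABF}. We intersect all its conjugates under $\langle
w\rangle$, so that Theorem \ref{weyl} applies directly. We also let $Z$ act
rather than $C$, so that it does not matter whether $C$ is a Borel subgroup.

\begin{prop}\label{key}
If $Z\leq H\in\Pc$, then $N=[H,T]$ is coprime to $C$. In particular
$H=N\rtimes(H\cap C)$.
\end{prop}

\begin{proof}
By Lemma \ref{coprime} (2) it suffices to show that $N/N'\perp C$. We prove, by
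induction on the rank of $V=N/M$, that $V\perp C$ for every definable connected
$Z$-invariant $M$ with $N'\leq M\leq N$. Let $V\neq1$, and let $A=M_1/M$ be a
minimal infinite definable $Z$-invariant subgroup of $V$. By induction
$V/A\perp C$.

Since $N=[N,T]$, the group $V$ is generated by the connected subgroups $[V,t]$
for $t\in T$. If $T$ centralizes $A$, these are homomorphic images of $V/A$, and
we are done. So assume that $T$ does not centralize $A$. We must show that
$A\perp C$.

Fact \ref{field} gives a field $K$ with $A\simeq K_+$ and
$Z/C_Z(A)\hookrightarrow K^\times$. Now $K^\times\perp K_+$. In characteristic
$\ell>0$, this is because no definable section of $K^\times$ has an element of
order $\ell$. In characteristic zero, the only non-trivial definable section of
$K_+$ is $K_+$ itself, whereas a section of $K^\times$ of the same rank is a
quotient of $K^\times$ by a finite group and has torsion. It follows that
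\[
Z/X_0\perp A,\quad\mbox{where }X_0=\bigcap_i C_Z(A)^{w^i}.
\]

We claim that $X_0$ is finite. Otherwise put $X=X_0^\circ\neq1$. The group
$\Co(X)$ contains $C$ and is $w$-invariant, so it equals $C$ by Theorem
\ref{weyl}. Let $L=M_1X$ and $Q=(L\cap C)^\circ$. As $X\leq Q\leq C$, we have
$T\leq\Co(Q)\leq C$. So $T$ is the only maximal decent torus of $\Co(Q)$, and
$\No(Q)\leq\No(T)=C$. Thus $Q$ is a Carter subgroup of $L$. Since $L/M$ is
abelian, Fact \ref{solv} (2) gives $L=MQ$. Then $M_1=M(M_1\cap Q)$, and $T$
centralizes $A$. This contradiction proves the claim.

It remains to deal with the finite groups $X_0$ and $Z(C)/Z$. Let a prime
$\ell$ divide the order of one of them. By Fact \ref{solv} (3), the nilpotent
group $C$ contains a non-trivial $\ell$-torus or $\ell$-unipotent subgroup, and
hence so does $Z$. Then $Z/X_0$ has a subgroup of order $\ell$, so
$\mathbb Z/\ell\mathbb Z\perp A$. Lemma \ref{coprime} now gives $Z(C)\perp A$,
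and then $C\perp A$.
\end{proof}

\begin{cor}\label{cent}
Let $1\neq x\in C$. Then either $C_G(x)\subseteq\Sc$, or
$C_G(x)=N\rtimes C_C(x)$ for a definable nilpotent subgroup $N\perp C$.
\end{cor}

\begin{proof}
The group $H=\Co(x)$ contains $Z$, so $N=[H,T]$ is coprime to $C$. Let
$J=C_G(x)\cap N_G(T)$. It normalizes $N$, and a Frattini argument gives
$C_G(x)=HJ=NJ$. If $J\leq C$, the second alternative holds.

Otherwise take any $y\in J\setminus C$ and any prime $p$ dividing the order of
$yC$. Lift the $p$-part of $yC$ to a $p$-element $v\in d(y)$. This is a Weyl
element commuting with $x$. By Theorem \ref{weyl} (2), $x$ is an element of $T$
of order $p$, and $vC\subseteq\Sc$. So $p$ is determined by $x$, whence $yC=vC$
and $y\in\Sc$. Moreover $H$ contains $C$ and is $v$-invariant, so $H=C$.
Therefore $C_G(x)=J\subseteq\Sc$.
\end{proof}

\section{Jordan decomposition}\label{secjordan}

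What remains is modelled on coprime action in finite groups. For
$Y\subseteq G$ we write $Y_s=Y\cap\Sc$ and $Y_u=Y\cap\Uc$. Note that
$\Sc\cap\Uc=\{1\}$, and that a definable subgroup meeting $\Sc$ trivially lies
in $\Uc$.

\begin{lem}\label{fitting}
In a group of finite Morley rank, let $s$ normalize a definable nilpotent
subgroup $N$, with $d(s)\perp N$. Then every element of $sN$ is $N$-conjugate
to an element of $sC_N(s)$.
\end{lem}

\begin{proof}
Consider $sn$ with $n\in N$. By induction on the class, applied in
$Nd(s)/Z(N)$, we may assume that $[n,s]\in Z(N)$. Then $d(n)Z(N)$ is abelian
and $s$-invariant. So we may assume that $N$ is abelian.

Let $\varphi$ be the endomorphism $m\mapsto[m,s]$ of $N$. Suppose that
$\varphi^2(m)=1$. Then $s$, and hence $d(s)$, fixes $m$ modulo $C_N(s)$. So
$g\mapsto[m,g]$ is a definable homomorphism from $d(s)$ to $C_N(s)$. It is
trivial by coprimality, and $\varphi(m)=1$. Thus $\varphi$ is injective on
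$\varphi(N)$. By the descending chain condition $\varphi^2(N)=\varphi(N)$, and
so $N=C_N(s)\times\varphi(N)$. The lemma follows, since
$(sn)^m=sn\varphi(m)^{-1}$.
\end{proof}

\begin{lem}\label{split}
Let $L=N\rtimes D\leq G$, where $N$ and $D$ are definable, $N$ is nilpotent and
coprime to $C$, and $D\leq C$. Then every $y\in L$ can be written $y=su$ with
$s\in L_s$, $u\in L_u$ and $d(y)=d(s)\times d(u)$. Moreover
\[
L_u=N\quad\mbox{and}\quad L_s=\bigcup_{n\in N}D^n=\{y\in L: d(y)\perp N\}.
\]
\end{lem}

\begin{proof}
Every semisimple element $s$ satisfies $d(s)\perp N$. In particular
$N\cap\Sc=\{1\}$, so $N\subseteq\Uc$. Let $y\in L$. By Lemma \ref{fitting},
$y=su$ with $s$ in an $N$-conjugate of $D$ and $u\in C_N(s)$. By Lemma
\ref{coprime} (3), $d(y)=d(s)\times d(u)$. If $y$ is unipotent, this forces
$s=1$. If $d(y)\perp N$, it forces $u=1$.
\end{proof}

\begin{prop}\label{abelian}
Let $A$ be a definable abelian subgroup of $G$. Then $A_s$ and $A_u$ are
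definable subgroups and $A=A_s\times A_u$. Moreover $d(su)=d(s)\times d(u)$ for
$s\in A_s$ and $u\in A_u$.
\end{prop}

\begin{proof}
This is clear if $A_s=\{1\}$ or $A_s=A$. Otherwise we may assume, after
conjugating, that $A$ contains a non-trivial $x\in C$. Then $A\leq C_G(x)$, so
$C_G(x)=N\rtimes C_C(x)$ as in Corollary \ref{cent}. By Lemma \ref{split},
$A_u=A\cap N$ and $A_s=\{y\in A:d(y)\perp N\}$. The latter set is a subgroup,
because $d(yy')$ is a section of $d(y)\times d(y')$. The same lemma writes each
$y\in A$ as $su$ with $s\in\Sc$, $u\in\Uc$ and $d(s)\times d(u)=d(y)\leq A$.
This gives the remaining assertions.
\end{proof}

\begin{theo}[Jordan decomposition]\label{jordan}
\mbox{}
\begin{enumerate}
\item Every $x\in G$ can be written in exactly one way as $x=x_sx_u=x_ux_s$
with $x_s\in\Sc$ and $x_u\in\Uc$.
\item One has $d(x)=d(x_s)\times d(x_u)$.
\item If $x$ and $y$ commute, then $(xy)_s=x_sy_s$ and $(xy)_u=x_uy_u$.
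\end{enumerate}
\end{theo}

\begin{proof}
Proposition \ref{abelian} with $A=d(x)$ gives a decomposition satisfying (2).
Suppose that also $x=su=us$ with $s\in\Sc$ and $u\in\Uc$. The definable hull
$A$ of $\{s,u\}$ is abelian and contains $d(x)$, hence $x_s$ and $x_u$. As
$A=A_s\times A_u$, we get $s=x_s$ and $u=x_u$. For (3), apply the proposition
to the definable hull of $\{x,y\}$.
\end{proof}

\section{Consequences for solvable subgroups}

We now pass from abelian subgroups to connected solvable ones. Two lemmas take
the place of the results on major Borel subgroups in \cite{ABF}. The final
argument, with generalized centralizers, is adapted from the proof of
\cite[Theorem 9.12]{ABF}.

\begin{lem}\label{Dab}
If $Z\leq L\in\Pc$ and $L\nleq C$, then $L\cap C$ is abelian.
\end{lem}

\begin{proof}
Take a counterexample in which the connected group $D=L\cap C$ has maximal
rank, and let $L_1=\No(D')$. The infinite group $N=[L,T]$ is normal in the
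nilpotent group $L'$. So $C_N(L')^\circ$ is a non-trivial subgroup of $L_1$,
and it meets $C$ trivially by Proposition \ref{key}. As $L_1$ contains
$N_C(D)^\circ$, it is again a counterexample. Maximality gives
$N_C(D)^\circ=D$, that is, $D=C$. But then $L_1>C$ is $w$-invariant, contrary
to Theorem \ref{weyl}.
\end{proof}

\begin{lem}\label{fit}
Suppose that $H\in\Pc$ lies in no conjugate of $C$, and let $F=F(H)$. Then
$H'\subseteq\Uc$, the set $F_u$ is a definable subgroup, and
$F_s\subseteq Z(H)$.
\end{lem}

\begin{proof}
We may assume that $F_s$ contains some $x\neq1$. The definable normal subgroup
$A=Z(F)_s$ of $H$ is then non-trivial. Otherwise $Z(F)\subseteq C_G(x)_u$, so
$Z(F)\perp C$ by Corollary \ref{cent} and Lemma \ref{split}. This would give
$F\perp C$, although $x\in F$.

We claim that some member of $\Pc$ contains $H$ and a conjugate of $Z$. If $A$
is finite, take $\Co(a)$ with $1\neq a\in A$. If $A$ is infinite, take $a\neq1$
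in $A^\circ$; then $\Co(a)$ contains $A^\circ$ and a conjugate of $Z$. Let
$J\in\Pc$ be minimal with these two properties, say $Z^g\leq J$. By Proposition
\ref{key} and Lemma \ref{split}, each $b\in A^\circ$ is $J$-conjugate into
$C^g$, so $C_J(b)^\circ$ has the same two properties. Hence $J$ centralizes
$A^\circ$, and $\No(A^\circ)$ is as claimed.

After conjugating, we thus have $H\leq N\rtimes D$ as in Lemma \ref{split},
with $D$ abelian by Lemma \ref{Dab}. So $H'\leq N\subseteq\Uc$ and
$F_u=F\cap N$. Let $s\in F_s$ and $N_i=N\cap Z_i(F)$. For large $i$ we have
$[H,d(s)]\leq N_i$. Whenever this holds with $i\geq1$, each $h\in H$ defines a
homomorphism $g\mapsto[h,g]N_{i-1}$ from $d(s)$ to $N_i/N_{i-1}$. It is trivial
by coprimality, so $[H,d(s)]\leq N_{i-1}$. Hence $s\in Z(H)$.
\end{proof}

\begin{fact}\label{gencent}
\cite[Th\'eor\`eme 1.2, Corollaires 5.17, 7.4]{Fr00}
Let $Y$ be a nilpotent subgroup of a connected solvable group $H$ of finite
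Morley rank. Then $Y\leq F(J)$ for some definable connected subgroup $J$ of $H$
containing a Carter subgroup of $H$, namely the generalized centralizer of $Y$.
\end{fact}

\begin{theo}\label{solvable}
Let $H\in\Pc$. Then $H_u$ is a definable connected normal subgroup of $H$, and
$H=H_u\rtimes R$ for every maximal torus $R$ of $H$. Moreover
$H'\subseteq\Uc$, unless $C$ is a Borel subgroup and $H$ lies in a conjugate
of $C$.
\end{theo}

\begin{proof}
If $C$ is not a Borel subgroup, it is abelian by Lemma \ref{Dab}. So we may
assume that $H$ lies in no conjugate of $C$, and then $H'\subseteq\Uc$. Every
torus of $H$ is therefore abelian. Together with Lemma \ref{fit}, this shows
that $F(J)_u$ is a definable subgroup and $F(J)_s\subseteq Z(J)$ for every
definable connected $J\leq H$.

In particular a Carter subgroup $Q$ of $H$ splits as $Q_u\times Q_s$, with
definable connected factors. Put $H_1=H'Q_u$. This is a definable connected
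normal subgroup, and $H=H'Q=H_1Q_s$. If $s\in Q_s$ equals $hu$ with $h\in H'$
and $u\in Q_u$, then $s$ is the semisimple part of the unipotent element
$h=su^{-1}$, so $s=1$. Thus $H=H_1\rtimes Q_s$.

Let $Y\leq H$ be abelian. After conjugating $Y$ in $H$, Fact \ref{gencent}
gives $Y\leq F(J)$ with $Q\leq J$. Then $Y_s\subseteq Z(J)\leq Q$. If
$y\in Y_u$, write $y=hq$ with $h\in J'$ and $q\in Q$. Both $y$ and $h$ belong
to the group $F(J)_u$, so $q\in Q_u$ and $y\in H_1$.

Taking $Y$ cyclic, we find that $H_u\subseteq H_1$ and $H_1\cap\Sc=\{1\}$.
Hence $H_1=H_u$. Taking for $Y$ a torus, we find that the maximal tori of $H$
are the conjugates of $Q_s$.
\end{proof}

\begin{thebibliography}{ABF15}

\bibitem[ABC]{ABC} T. Alt\i nel, A. Borovik, G. Cherlin, {\em Simple groups of
finite Morley rank}, Amer. Math. Soc., 2008.

\bibitem[AB]{AB} T. Alt\i nel, J. Burdges, On analogies between algebraic
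groups and groups of finite Morley rank, {\em J. London Math. Soc.} 78 (2008);
arXiv:0904.3032.

\bibitem[ABF]{ABF} T. Alt\i nel, J. Burdges, O. Fr\'econ, A Jordan
decomposition for groups of finite Morley rank, arXiv:1009.3160 (2010).

\bibitem[ABF13]{ABF13} T. Alt\i nel, J. Burdges, O. Fr\'econ, On Weyl groups
in minimal simple groups of finite Morley rank, {\em Israel J. Math.} 197
(2013).

\bibitem[ABF15]{ABF15} T. Alt\i nel, J. Burdges, O. Fr\'econ, Structure of
Borel subgroups in simple groups of finite Morley rank, {\em Israel J. Math.}
208 (2015).

\bibitem[BN]{BN} A. Borovik, A. Nesin, {\em Groups of finite Morley rank},
Oxford Logic Guides 26, 1994.

\bibitem[Bu04]{Bu04} J. Burdges, A signalizer functor theorem for groups of
finite Morley rank, {\em J. Algebra} 274 (2004).

\bibitem[Bu06]{Bu06} J. Burdges, Sylow theory for $p=0$ in solvable groups of
finite Morley rank, {\em J. Group Theory} 9 (2006).

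\bibitem[Bu07]{Bu07} J. Burdges, The Bender method in groups of finite Morley
rank, {\em J. Algebra} 312 (2007).

\bibitem[BC]{BC} J. Burdges, G. Cherlin, Semisimple torsion in groups of
finite Morley rank, {\em J. Math. Log.} 9 (2009); arXiv:0801.3953.

\bibitem[BD]{BD} J. Burdges, A. Deloro, Weyl groups of small groups of finite
Morley rank, {\em Israel J. Math.} 179 (2010); arXiv:0904.3038.

\bibitem[Ch]{Ch} G. Cherlin, Good tori in groups of finite Morley rank,
{\em J. Group Theory} 8 (2005).

\bibitem[De]{De} A. Deloro, Groupes simples connexes minimaux
non-alg\'ebriques de type impair, {\em J. Algebra} 319 (2008).

\bibitem[DJ12]{DJ12} A. Deloro, E. Jaligot, Groups of finite Morley rank with
solvable local subgroups, {\em Comm. Algebra} 40 (2012); arXiv:0802.1394.

\bibitem[DJ16]{DJ16} A. Deloro, E. Jaligot, Involutive automorphisms of
$N_\circ^\circ$-groups of finite Morley rank, {\em Pacific J. Math.} 285
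(2016); arXiv:1504.04593.

\bibitem[Fr00]{Fr00} O. Fr\'econ, Sous-groupes anormaux dans les groupes de
rang de Morley fini r\'esolubles, {\em J. Algebra} 229 (2000).

\bibitem[Fr06]{Fr06} O. Fr\'econ, Around unipotence in groups of finite Morley
rank, {\em J. Group Theory} 9 (2006).

\bibitem[Fr08]{Fr08} O. Fr\'econ, Conjugacy of Carter subgroups in groups of
finite Morley rank, {\em J. Math. Log.} 8 (2008).

\bibitem[FJ]{FJ} O. Fr\'econ, E. Jaligot, The existence of Carter subgroups in
groups of finite Morley rank, {\em J. Group Theory} 8 (2005).

\bibitem[Po]{Po} B. Poizat, {\em Groupes stables}, Nur al-Mantiq wal-Ma'rifah,
1987.

\bibitem[Wa94]{Wa94} F. Wagner, Nilpotent complements and Carter subgroups in
stable $\mathfrak R$-groups, {\em Arch. Math. Logic} 33 (1994).

\bibitem[Wa97]{Wa97} F. Wagner, {\em Stable groups}, London Math. Soc. Lecture
Note Ser. 240, 1997.

\end{thebibliography}

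\end{document}
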